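# A uniform formula for the fixation probability in competing selective sweeps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two beneficial mutations compete at linked loci in a Moran population of size $n$. We give an explicit formula for the probability that the double mutant fixes. The formula holds for every initial state, with relative error $O(\varepsilon\log(1/\varepsilon))$. Here $\varepsilon\asymp\rho/s+1/(ns)$, where $s$ is the strength of selection and $\rho$ is the recombination rate. In the regime of Cuthbertson, Etheridge and Yu the relative error is $O(\log n/n)$. The formula also settles the case that they only outlined, and the critical case left open by Bossert and Pfaffelhuber.

## 1. Introduction

### 1.1 The model

There are $n$ chromosomes, of types $0=00$, $1=01$, $2=10$ and $3=11$. The selection coefficients are $0=s_0<s_1<s_2<s_3\le1$, and the recombination rate is $\rho\ge0$. Write $i\sim j$ if types $i$ and $j$ differ at exactly one locus, that is, if $i\notin\{j,3-j\}$. For $i\ne j$, the vector $k=(k_0,\dots,k_3)$ of type counts jumps to $k+e_i-e_j$ at rate

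$$\frac{k_j}{2n}\Big[k_i(1+s_i-s_j)+\rho\,\mathbf 1_{i\sim j}\,(k_i+k_{3-j})\Big].\tag{1}$$

For $n=2N$ and $(s_1,s_2,s_3)=(\sigma\gamma,\sigma,\sigma+\sigma\gamma)$, these are the rates displayed in [1, (2.1)]. The chain is almost surely absorbed in a state with only one type. Let $h(k)$ be the probability, starting from $k$, that this is type 3.

### 1.2 Previous results

Cuthbertson, Etheridge and Yu [1] fix $\sigma$ and $\gamma$ and start from $(n-U-1,U,1,0)$, with $U\approx n^{1-\zeta}$. They assume $\zeta<\gamma<1$ and $\rho=O(1/n)$. They approximate $h$ using a system of about $\log n$ differential equations, with additive error $n^{-\delta}$ for some small $\delta>0$. For $\zeta>\gamma$ (their Case 1b) they predict that the relevant scale is $\rho\asymp n^{\zeta-\gamma-1}$, and give an outline without proof.

The strongest later result I know is due to Bossert and Pfaffelhuber [2]. They study the corresponding Wright–Fisher diffusion, allowing epistasis. The scaled selection strength $\alpha$ tends to infinity, the scaled recombination rate is fixed, and type 1 starts at a frequency of order $\alpha^{-\psi}$. For $\psi<s_1/s_2$ they find an explicit limit of the normalised fixation probability. For $\psi>s_1/s_2$ they show that the limit is zero. They leave the case $\psi=s_1/s_2$ open.

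Non-rigorous approximations appear in Barton [3], Yu and Etheridge [4], and Hartfield and Otto [5].

### 1.3 The main theorem

Fix the ratios $c_i=s_i/s_3$, so that $0=c_0<c_1<c_2<c_3=1$, and put $\gamma=c_1/c_2$. The parameters $n$, $s_3$ and $\rho$ are free. Set

$$s=\frac{s_3}{1+\rho},\quad \alpha=ns,\quad r=\frac{\rho}{s_3},\quad \lambda=r\alpha=\frac{\rho n}{1+\rho},\quad \varepsilon=r+\frac1\alpha .$$

For a state $k$, put $x_i=k_i/n$ and $y_i=sk_i=\alpha x_i$. For $i=1,2,3$ and $j=0,1,2$, define

$$a_i=\frac s2+\frac1{2c_i}\Big(1+\sum_{l<i}\frac{c_lx_l}{c_i-c_l}\Big),\qquad p_i=\frac s{a_i},\qquad d_j=\frac s2+\frac1{2(1-c_j)}.\tag{2}$$

Let $W_1$ and $W_2$ be independent, where $W_i$ is a sum of $K_i\sim\mathrm{Bin}(k_i,p_i)$ independent exponential variables of mean $a_i$. For $w=(w_0,w_1,w_2)$ let

$$I(w)=\int_0^\infty\frac{w_1w_2\,e^{(c_1+c_2)t}\,dt}{\big(\sum_{j=0}^2w_je^{c_jt}\big)\big(\sum_{j=0}^2d_jw_je^{c_jt}\big)}.$$

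Finally, define

$$H(k)=1-(1-p_3)^{k_3}\;\mathbb E\exp\big(-\lambda I(1+y_0,W_1,W_2)\big).\tag{3}$$

**Theorem 1.** There are $C,\varepsilon_0>0$, depending only on $c_1$ and $c_2$, such that whenever $\varepsilon\le\varepsilon_0$,

$$|h(k)-H(k)|\le C\,\varepsilon\log(1/\varepsilon)\,H(k)\qquad\text{for every state }k.$$

This improves on the fixation-probability theorems of [1] and [2] in four ways.

* **The initial state is arbitrary.** Either mutation may arise first, at any stage of the other's sweep.
* **Every $\rho=o(s_3)$ is allowed**, rather than only $\rho=O(1/n)$.
* **The error is relative.** The formula remains sharp when $h$ is very small. In the regime of [1], the error is $O(\log n/n)$.
* **Selection may be strong or weak**, provided $ns_3$ is large. The diffusion of [2] is a limiting case.

In (3), $W_i$ is the effective initial size of type $i$ after its early fluctuations. The quantity $\lambda I$ is the expected number of successful recombinants along the ensuing deterministic path. The extra 1 in $1+y_0$ only avoids a singularity.

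Several ingredients are classical. Replacing early fluctuations by a random initial condition is standard [6, 7], and it is suggested for Case 1b in [1]. The expressions for $p_i$ come from Kendall's formula for birth–death processes [8]; compare [2, 5]. The proof here shows directly that $H$ is almost harmonic on the whole state space, so the sweep need not be divided into phases.

### 1.4 Consequences

Define

$$J(b)=\frac1{c_2}\int_0^\infty\frac{b\,t^\gamma\,dt}{(1+bt^\gamma+t)(d_0+d_1bt^\gamma+d_2t)},$$

$$J_\infty=\frac{2(1-c_1)(1-c_2)}{(c_2-c_1)^2}\log\frac{d_2}{d_1},\qquad J_0=\frac{2\pi(1-c_2)}{c_2^2\sin\pi\gamma}\Big(1-\Big(\frac{d_0}{d_2}\Big)^{\gamma}\Big).$$

Let $\xi$ be an exponential variable of mean 1, independent of $W_1$. Between quantities, $\sim$ means that the ratio tends to 1.

**Corollary 2.** Consider any sequence of parameters and states with $\varepsilon\to0$, $\rho>0$ and $k_3=0$. In (a)–(c), let $k_2=1$ and $k_1\ge1$.

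(a) If $x_1\alpha^\gamma\to\infty$, then $h\sim p_2(1-e^{-\lambda J_\infty})$.

(b) If $x_1\alpha^\gamma\to b\in(0,\infty)$, then $h\sim p_2\,\mathbb E\big[1-\exp\big(-\lambda J(b(a_2\xi)^{-\gamma})\big)\big]$.

(c) If $x_1\alpha^\gamma\to0$, then $h\sim p_2\,\mathbb E\big[1-\exp\big(-\lambda J_0\alpha^{\gamma-1}W_1(a_2\xi)^{-\gamma}\big)\big]$. If also $y_1\to\infty$, then $W_1$ may be replaced by $y_1$.

(d) If instead $k_1=1$, $y_2\to\infty$ and $x_2\to0$, then $h\sim p_1\big(1+x_2^\gamma/(rJ_0a_1)\big)^{-1}$.

Part (d), where the weaker mutation arises second, is the situation of [3].

In the setting of [1], let $p=2\sigma/(1+\sigma)$ and $U\sim n^{1-\zeta}$ with $0<\zeta<1$. For any positive $\rho\to0$, Corollary 2 gives

$$h\sim\begin{cases}
p\Big[1-\Big(\dfrac{\gamma(1+\sigma)}{1+\sigma\gamma}\Big)^{2\gamma\rho n/(1-\gamma)^2}\Big],&\zeta<\gamma,\\[2ex]
p\,\mathbb E\big[1-\exp\big(-\rho n\,J((p/\xi)^\gamma)\big)\big],&\zeta=\gamma,\\[1ex]
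p\,\mathbb E\big[1-\exp\big(-\rho n^{1+\gamma-\zeta}J_0\,(p/\xi)^\gamma\big)\big],&\zeta>\gamma.
\end{cases}$$

The last line proves the scaling predicted in [1] and identifies the limit.

The diffusion of [2] has generator

$$\frac12\sum_{i,j}x_i(\delta_{ij}-x_j)\partial_i\partial_j+\sum_i\big[\alpha x_i(c_i-\bar c)\pm\lambda(x_1x_2-x_0x_3)\big]\partial_i .$$

Here $\bar c=\sum_jc_jx_j$, and the sign is $+$ for $i=0,3$ and $-$ for $i=1,2$. Let $h^{\rm WF}$ be its probability of fixation of type 3. Define $H^{\rm WF}$ by (3) with $y_i=\alpha x_i$ and three changes: put $s=0$ in $a_i$ and $d_j$, take $K_i$ Poisson with mean $y_i/a_i$, and replace $(1-p_3)^{k_3}$ by $e^{-y_3/a_3}$.

**Corollary 3.** Theorem 1 holds for $h^{\rm WF}$ and $H^{\rm WF}$, with $\varepsilon=(1+\lambda)/\alpha$. Corollary 2(a)–(c) also holds for $x_1>0$, with the condition $k_2=1$ replaced by $0<y_2\to0$ and the factor $p_2$ replaced by $y_2/a_2$.

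Take $x_1=b\alpha^{-\psi}$ and $x_3=0$, fix $\lambda>0$, and let $x_2\to0$ and then $\alpha\to\infty$. For $\psi<\gamma$, we recover the formula of [2, Theorem 1]. In the open case $\psi=\gamma$, we obtain

$$\frac{h^{\rm WF}}{2\alpha x_2}\longrightarrow c_2\,\mathbb E\Big[1-\exp\Big(-\lambda J\big(b(2c_2/\xi)^\gamma\big)\Big)\Big].$$

For $\psi>\gamma$, part (c) replaces their limit zero by an asymptotic equivalent.

We do not treat $s_1=s_2$, or $\rho$ comparable to $s_3$.

## 2. Notation and deterministic estimates

Constants in $\lesssim$, $\asymp$ and $O(\cdot)$, and the constants $c,C>0$, depend only on $c_1$ and $c_2$. We assume that $\varepsilon$ is small, and put

$$\ell=\log(1/\varepsilon),\qquad \theta=1-\gamma,\qquad \beta=(1+\gamma)/2<1.$$

All the $a_i$ and $d_j$ lie in $\mathcal A=[(1+s)/2,A]$ for a constant $A$. In particular $p_i\le1$. Fix $\kappa=\min\{1/(2A),(1-c_2)/8\}$.

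For $w\in(0,\infty)^3$ and a multi-index $\mu$, write

$$|w|=w_0+w_1+w_2,\quad \hat w_i=w_i/|w|,\quad w^+=(w_0,1+w_1,1+w_2),\quad w^{[\mu]}=|w|^{\mu_0}w_1^{\mu_1}w_2^{\mu_2}.$$

Define

$$f=1-e^{-\lambda I},\qquad \tilde\nu(w)=\frac{\lambda w_1w_2}{|w|\,(d\cdot w)},\qquad \mathcal D=c_1w_1\partial_1+c_2w_2\partial_2 .$$

The functions $I$, $f$ and $\tilde\nu$ are homogeneous of degree 0.

**Lemma 4.** For $w\in(0,\infty)^3$ and $|\mu|\le4$:

(a) $I\asymp1\wedge\hat w_1\hat w_2^{-\gamma}$. Hence $f\asymp\min\{1,\lambda,\lambda\hat w_1\hat w_2^{-\gamma}\}$ and $f\lesssim\hat w_2^{-2}\tilde\nu$.

(b) $\mathcal Df=-(1-f)\tilde\nu$.

(c) $w^{[\mu]}|\partial^\mu f|\lesssim f$ and $w^{[\mu]}|\partial^\mu\tilde\nu|\lesssim\tilde\nu$.

(d) $w_1w_2|\partial_1^2f|\lesssim f\,(1+\lambda\hat w_2^\theta)$. Moreover $f$ is smooth up to $w_1=0$, where it vanishes.

*Proof.* Put $\Sigma_t=\sum_jw_je^{c_jt}$ and $u_i(t)=w_ie^{c_it}/\Sigma_t$. Then $I\asymp\int_0^\infty u_1u_2\,dt$.

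(a) Take $|w|=1$. Since $u_2'\ge(c_2-c_1)u_1u_2$, we have $I\lesssim1$.

Define $t_*\ge0$ by $w_2e^{c_2t_*}=1$, and put $b=w_1e^{c_1t_*}=w_1w_2^{-\gamma}$. For $t\ge0$ we have $\Sigma_t\ge1\vee e^{c_2(t-t_*)}$. Therefore

$$I\lesssim b\int_{\mathbb R}\frac{e^{(c_1+c_2)t}}{1\vee e^{2c_2t}}\,dt\lesssim b.$$

If $b\le1$, then $u_1u_2\gtrsim b$ on $[t_*,t_*+1]$. If $b>1$, there is $t'>t_*$ with $w_1e^{c_1t'}=w_2e^{c_2t'}\ge1$, and $u_1u_2\gtrsim1$ on $[t',t'+1]$. This gives the lower bound.

(b) The flow of $\mathcal D$ shifts $t$ in the integral defining $I$. Hence $\lambda\mathcal DI=-\tilde\nu$.

(c) Each derivative $\partial_i$ that falls on the denominator of the integrand costs a factor $O(e^{c_it}/\Sigma_t)$. For $t\ge0$,

$$\frac1{\Sigma_t}\le\frac1{|w|},\qquad\frac{e^{c_1t}}{\Sigma_t}\le\frac1{w_1+w_2},\qquad\frac{e^{c_2t}}{\Sigma_t}\le\frac1{w_2}.\tag{4}$$

So $w^{[\mu]}|\partial^\mu I|\lesssim I$, and likewise for $\tilde\nu$. The bound for $f$ follows from the chain rule, since $(\lambda I)^je^{-\lambda I}\lesssim f$ for $1\le j\le4$.

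(d) The numerator of the integrand is linear in $w_1$. So (4) gives smoothness up to $w_1=0$, and also $w_1w_2|\partial_1^2I|\lesssim I$. By (a),

$$w_1w_2(\partial_1I)^2\lesssim I^2w_2/w_1\lesssim I\hat w_2^\theta.$$

Now use $|\partial_1^2f|\le e^{-\lambda I}\big(\lambda|\partial_1^2I|+\lambda^2(\partial_1I)^2\big)$. ∎

## 3. The averaging operator

In this section $k_0,k_1,k_2$ are arbitrary nonnegative integers, and $a_1,a_2\in\mathcal A$ are free parameters. As before, $y_i=sk_i$ and $p_i=s/a_i$. Put

$$v=(1+y_0,1+y_1,1+y_2),\qquad q=(y_1\wedge1)(y_2\wedge1),\qquad \eta=1/v_1+1/v_2 .$$

Functions on $(0,\infty)^3$ are extended by 0 where $w_1w_2=0$. Define

$$S\varphi(k)=\mathbb E\,\varphi(v_0,W_1,W_2),\qquad \nabla_iG(k)=\frac{G(k+e_i)-G(k)}s .$$

### 3.1 One variable

Let $\Gamma_j$ be a sum of $j$ independent standard exponential variables, with $\Gamma_0=0$. Let $K\sim\mathrm{Bin}(m,p)$ be independent of them, where $p=s/a$ and $a\in\mathcal A$. Put $W=a\Gamma_K$ and $y=sm$. Then $\mathbb EW=y$ and $\mathbb P(K\ge1)\asymp y\wedge1$. Also

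$$\mathbb Ee^{tK}\le e^{y(e^t-1)/a},\qquad \mathbb Ee^{tW}\le e^{yt/(1-at)}\quad(t<1/a).$$

Chernoff's bound therefore gives, for each fixed $t$,

$$\mathbb E\Big(\frac{1+K}{1+y}\Big)^t+\mathbb E\Big(\frac{1+W}{1+y}\Big)^t\lesssim1\quad(t\in\mathbb R),\qquad \mathbb E|W-1-y|^t\lesssim(1+y)^{t/2}\quad(t>0).\tag{5}$$

The first bound also holds conditionally on $K\ge1$, because the conditioned variable lies stochastically between $K$ and $1+K$.

We also have

$$\mathbb P\big(\tfrac12\le W/(1+y)\le2\big)\gtrsim y\wedge1.\tag{6}$$

For large $y$ this is Chebyshev's inequality. For bounded $y$, the conditional form of (5) gives $\mathbb P(1\le K\le C)\gtrsim y\wedge1$. Given any such value of $K$, the event in (6) has probability $\gtrsim1$.

Integration by parts gives

$$\mathbb E\varphi(a\Gamma_{j+1})-\mathbb E\varphi(a\Gamma_j)=a\,\mathbb E\varphi'(a\Gamma_{j+1}).\tag{7}$$

Here $\varphi$ is $C^1$ on $(0,\infty)$, and $\varphi,\varphi'$ grow at most polynomially. For $j\ge1$ it suffices that $|\varphi|+w|\varphi'|=O(w^{-t})$ at 0 for some $t<j$. For $j=0$ it suffices that $\varphi$ is $C^1$ on $[0,\infty)$.

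The next lemma is a generator form of the decomposition of a branching process into surviving and dying lines [9].

**Lemma 5.** Let $\varphi$ satisfy these conditions for $j=1$, with $\varphi(0)$ arbitrary. Put $S(m)=\mathbb E\varphi(W)$. For $g\in\mathbb R$, define

$$\mathcal B^gS(m)=m\,\frac{1+sg}{2s}\big(S(m+1)-S(m)\big)+m\,\frac{1-sg}{2s}\big(S(m-1)-S(m)\big).$$

Interpret $w\varphi'(w)$ as 0 at $w=0$. Then

$$\partial_aS(m)=y\,\nabla^2S(m-1),\tag{8}$$

$$\mathcal B^gS=g\,\mathbb E[W\varphi'(W)]+\Big(\frac{1+sg}2-ga\Big)\partial_aS.\tag{9}$$

*Proof.* Everything vanishes for $m=0$, so let $m\ge1$. Put $B(j)=\mathbb E\varphi(a\Gamma_j)$ and $\Delta B(j)=B(j+1)-B(j)$. For $K'\sim\mathrm{Bin}(m-1,p)$, set

$$P_0=mp\,\mathbb E\Delta B(K'),\qquad P_1=mp\,\mathbb E\Delta B(K'+1).$$

Adding one Bernoulli trial shows that $\nabla\,\mathbb EB(K)=a^{-1}\mathbb E\Delta B(K)$. Hence

$$m\big(S(m)-S(m-1)\big)=P_0,\qquad m\big(S(m+1)-S(m)\big)=P_0+p(P_1-P_0).$$

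By (7), $a\partial_aB(j)=\mathbb E[a\Gamma_j\varphi'(a\Gamma_j)]=j\Delta B(j)$. Thus $\mathbb E[W\varphi'(W)]=P_1$.

The dependence of $p$ on $a$ contributes $-P_0$ to $a\partial_aS$. Therefore

$$a\partial_aS=P_1-P_0=mp\,a^2\nabla^2S(m-1),$$

which is (8). Finally, $\mathcal B^gS=gP_0+\frac{1+sg}{2a}(P_1-P_0)$, which is (9). ∎

Iterating (8) gives

$$\nabla\partial_aS(m)=\nabla^2S(m)+y\nabla^3S(m-1),\qquad\partial_a^2S(m)=y(y-s)\nabla^4S(m-2)+2y\nabla^3S(m-1).\tag{10}$$

Terms with a negative argument have coefficient zero.

### 3.2 Bounds

Call $M\ge0$ *moderate* if, for all $w,w'\in[1,\infty)^3$,

$$M(w')\lesssim M(w)\max_i\big(w_i'/w_i\vee w_i/w_i'\big)^C .$$

For moderate $M$, say that a smooth function $\varphi$ on $(0,\infty)^3$ has *class $M$* if

$$w^{[\mu]}|\partial^\mu\varphi(w)|\lesssim M(w^+)(1+1/w_2)^\beta\qquad(w_0\ge1,\ |\mu|\le4).$$

Say that it has *class $(M,M_*)$* if, in addition, $M_*\ge M$ is moderate, $\varphi$ is smooth up to $w_1=0$ and vanishes there, and

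$$w_1w_2|\partial_1^2\varphi(w)|\lesssim M_*(w^+)(1+1/w_2)^\beta\qquad(w_0\ge1).$$

If $w_0\ge1$, then $|w|\asymp|w^+|$, so Lemma 4(a) gives $f(w)\lesssim f(w^+)(1+1/w_2)^\gamma$. By Lemma 4, $f$ has class $\big(f,\,f(1+\lambda\hat w_2^\theta)\big)$ and $f\tilde\nu$ has class $f\tilde\nu$.

**Lemma 6.** Let $\varphi$ have class $M$.

(a) For $|\mu|\le4$,

$$v^{[\mu]}\,|\nabla^\mu S\varphi|\lesssim M(v)\prod_{i\in\{1,2\}:\ \mu_i=0}(y_i\wedge1).$$

The same holds with $\nabla_0$ replaced by $\partial/\partial v_0$.

(b) $S\varphi=\varphi(v)+O(M(v)\eta)$.

(c) If $\varphi$ has class $(M,M_*)$, then $y_2|\partial_{a_1}S\varphi|\lesssim qM_*(v)$.

*Proof.* (a) Let $B(j_1,j_2)=\mathbb E\varphi(v_0,a_1\Gamma_{j_1},a_2\Gamma'_{j_2})$, with independent Gamma variables. Put $v'=(v_0,1+j_1,1+j_2)$. We claim that

$$v'^{[\mu]}\,\big|\partial_0^{\mu_0}\Delta_1^{\mu_1}\Delta_2^{\mu_2}B(j_1,j_2)\big|\lesssim M(v').\tag{11}$$

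For $j_1,j_2\ge1$, formula (7) shows that the expression inside the modulus equals

$$a_1^{\mu_1}a_2^{\mu_2}\,\mathbb E(\partial^\mu\varphi)(v_0,a_1\Gamma_{j_1+\mu_1},a_2\Gamma'_{j_2+\mu_2}).$$

Uniformly in $j\ge1$, the ratio $(1+a_i\Gamma_{j+\mu_i})/(1+j)$ has bounded moments of every real order. Since $\beta<1$, the variable $(\Gamma_{j+\mu_i}/j)^{-\mu_i-\beta}$ is bounded in $L^t$ for some $t>1$. Moderation and Hölder's inequality give (11).

If $j_i=0<\mu_i$, expand the difference in that variable into values at $1,\dots,\mu_i$, and apply the case just proved. If $j_i=\mu_i=0$, the expression vanishes. This proves (11).

Now average (11) over $(K_1,K_2)$, using $\nabla_i\mathbb EB(K)=a_i^{-1}\mathbb E\Delta_iB(K)$ and (5). When $\mu_i=0$, only the event $K_i\ge1$ contributes, which gives the factor $y_i\wedge1$. Differences in $k_0$ are averages of derivatives in $v_0$.

(b) Let $P$ be the first-order Taylor polynomial of $\varphi(v_0,\cdot,\cdot)$ at $(v_1,v_2)$. Since $\mathbb EW_i-v_i=-1$,

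$$\mathbb EP(W_1,W_2)=\varphi(v)+O(M(v)\eta).$$

Let $\Omega$ be the event that $|W_i-v_i|\le v_i/2$ for $i=1,2$. On $\Omega$ we have $|\varphi-P|\lesssim M(v)\sum_i(W_i-v_i)^2/v_i^2$, and this has mean $O(M(v)\eta)$.

By (5), $\mathbb P(\Omega^c)\lesssim\eta^t$ for each fixed $t>0$. Both $\varphi$ and $P$, evaluated at the $W_i$, have $L^{t'}$ norm $O(M(v))$ for a fixed $t'\in(1,1/\beta)$. Hölder's inequality bounds the contribution of $\Omega^c$ by $O(M(v)\eta)$.

(c) Here (7) applies in the first variable for every $j_1\ge0$. For $j_2\ge2$, the argument for (11) gives

$$|\Delta_1^2B|\lesssim M_*(v')/(v_1'v_2'),$$

since $1+\beta<2$. For $j_2=1$ the same bound follows from (11), and for $j_2=0$ the left side vanishes. Averaging gives $|\nabla_1^2S\varphi|\lesssim M_*(v)/(v_1v_2)$. Now use (8). ∎

Put $F=Sf$. By Lemma 6(a), Lemma 4(a) and (6),

$$F\asymp q\,f(v).\tag{12}$$

## 4. The generator

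From now on $k$ is a state of the chain, and $a=a(k)$ is given by (2). Put

$$T=(1-p_3)^{k_3},\qquad\nu=\frac{\lambda x_1x_2}{a_3},\qquad R_1=\varepsilon(y_3+\nu)e^{-\kappa y_3}.$$

Then $H=1-T+TF$.

Divide all the rates (1) by $s_3$; this does not change $h$. Write $D_{ij}G=G(k+e_i-e_j)-G(k)$. The generator becomes $\mathcal L=\mathcal L_0+\mathcal L_1$, where

$$\mathcal L_0=\sum_{i,j=0}^3Q_{ij}D_{ij},\qquad Q_{ij}=\frac{k_ik_j\,(1+s(c_i-c_j))}{2ns}\le\frac{y_iy_j}{\alpha s^2},$$

$$\mathcal L_1=\sum_{j=0}^3\frac{r\,y_jy_{3-j}}{2\alpha s}\Big(\sum_{i\sim j}D_{ij}-D_{3-j,\,j}\Big).$$

To obtain this form, we put the term $\rho k_ik_j/(2n)$ into $\mathcal L_0$ for all pairs, and subtracted it in $\mathcal L_1$ for $i=3-j$.

**Throughout this section, $x_3\le1/2$.** Then $|v|\asymp\alpha$, $1/\alpha\lesssim\eta$ and $q\tilde\nu(v)\asymp\nu$.

**Proposition 7.** We have $\mathcal LT=-\nu T+O(R_1)$. If $\varphi$ is homogeneous of degree 0 and has class $(M,M_*)$, then

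$$\mathcal L(TS\varphi)=T\big(S\mathcal D\varphi-\nu S\varphi\big)+O\Big(\Big[\frac{qM_*(v)}\alpha+M(v)\nu\eta\Big]e^{-\kappa y_3}+M(v)R_1\Big).$$

*Proof.* Let $G(k,a)=TS\varphi$, regarded as a function of independent variables $k\in\mathbb Z_+^4$ and $a\in\mathcal A^3$. Write $M=M(v)$.

**Step 1: derivative bounds.** We have $T\le e^{-y_3/A}$ and $\nabla_3T=-T/a_3$. Also, $T$ is the function $S$ of Lemma 5 for the indicator of $\{0\}$, so (8)–(10) apply to it. Any fixed polynomial in $y_3$ times $e^{-y_3/A}$ is $O(e^{-\kappa y_3})$.

Evaluate the derivatives below at any $(k',a')$ with $\max_l|k_l'-k_l|\le1$, while $y$, $q$ and $\eta$ still refer to $k$. By Lemma 6(a) and (8),

$$|\nabla_iG|\lesssim M\eta\,e^{-\kappa y_3}\quad(i\le2),\qquad|\nabla_3G|+|\partial_aG|\lesssim Me^{-\kappa y_3}.\tag{13}$$

If also $k_l'\le2k_l$ for every $l$, then (10) gives in addition

$$y_iy_j|\nabla_i\nabla_jG|+y_i|\nabla_i\partial_aG|+|\partial_a^2G|\lesssim M(q+y_3)e^{-\kappa y_3}.\tag{14}$$

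Indeed, a term in which $T$ is differentiated carries a factor $y_3$. Every other term is $O(Mqe^{-y_3/A})$, by Lemma 6(a) and $y_i/v_i\le y_i\wedge1$.

**Step 2: expansion of $\mathcal L_0$.** At fixed $a$, and for all $i,j$ including $i=j$,

$$D_{ij}G=[G(k+e_i)-G(k)]+[G(k-e_j)-G(k)]-s^2\nabla_i\nabla_jG(k-e_j).$$

With $g_i=c_i-\bar c$, the rates satisfy

$$\sum_jQ_{ij}=k_i\frac{1+sg_i}{2s},\qquad\sum_jQ_{ji}=k_i\frac{1-sg_i}{2s}.$$

So the two brackets, summed against $Q_{ij}$, give $\sum_i\mathcal B_i^{g_i}G$, where $\mathcal B_i$ acts on $k_i$.

A jump also changes $a$, by $D_{ij}a=O(s/\alpha)$. By Taylor's formula, this adds

$$D_{ij}a\cdot\partial_aG(k,a)+O\Big(\frac{s^2}\alpha\big(|\nabla_i\partial_aG|+|\nabla_j\partial_aG|\big)+\frac{s^2}{\alpha^2}|\partial_a^2G|\Big).$$

When $Q_{ij}>0$, the error terms are evaluated at points covered by (14). Using the bound on $Q_{ij}$ and $\sum_jy_j=\alpha$, we get

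$$\mathcal L_0(TS\varphi)=\sum_{i=0}^3\mathcal B_i^{g_i}G+\sum_{i=1}^3(\mathcal L_0a_i)\,\partial_{a_i}G+O\Big(\frac{M(q+y_3)}\alpha e^{-\kappa y_3}\Big).\tag{15}$$

**Step 3: the cancellation.** Since $\mathcal L_0x_j=g_jx_j$, definition (2) gives the exact identity

$$\frac{1+sg_i}2-g_ia_i+\mathcal L_0a_i=\frac12-\frac1{2c_i}\Big(g_i+\sum_{j<i}c_jx_j\Big)=\frac1{2c_i}\sum_{j\ge i}c_jx_j .$$

By (9), the terms of (15) with index $i\ge1$ therefore add up to

$$T\sum_{i=1}^2g_i\,S(w_i\partial_i\varphi)+O\Big(\frac1\alpha\sum_{1\le i\le j\le3}y_j|\partial_{a_i}G|\Big).$$

The error has three kinds of term.

* Terms with $j=i$ are bounded by (8) and (14).
* Terms with $j=3$ are $O(MR_1)$, by (13).
* The term $(i,j)=(1,2)$ is $O(TqM_*(v)/\alpha)$, by Lemma 6(c).

For $i=0$, Taylor's formula, Lemma 6(a) and $v_0=y_0+1$ give

$$\mathcal B_0^{g_0}G=Tg_0\,S(w_0\partial_0\varphi)+O(TqM/\alpha).$$

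By Euler's identity, $\sum_{i=0}^2g_iw_i\partial_i\varphi=\mathcal D\varphi$. Hence

$$\mathcal L_0(TS\varphi)=TS\mathcal D\varphi+O\big(qM_*(v)\alpha^{-1}e^{-\kappa y_3}+MR_1\big).$$

**Step 4: the operator $\mathcal L_1$.** The terms with $j\in\{0,3\}$ have coefficient at most $ry_3/s$. By (13), each increment is $O(sMe^{-\kappa y_3})$. These terms contribute $O(MR_1)$.

The terms with $j\in\{1,2\}$ have coefficient $\pm a_3\nu/(2s)$. Exactly two of them change $k_3$. Both have positive sign and increase $k_3$ by one, which at fixed $a$ multiplies $G$ by $1-s/a_3$. This contributes exactly $-\nu G$.

What remains of each increment comes from changing $k_0,k_1,k_2$ by at most one and $a$ by $O(s/\alpha)$. By (13), the total contribution is $O(M\nu\eta e^{-\kappa y_3})$. This proves the second assertion.

For the first assertion, repeat the computation with $G=T$. Only derivatives in $k_3$ and $a_3$ are nonzero. The errors are then $O(y_3e^{-\kappa y_3}/\alpha)$ in Steps 2 and 3, and $O\big((ry_3+\nu/\alpha)e^{-\kappa y_3}\big)$ in Step 4. All are $O(R_1)$. ∎

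**Lemma 8.** We have

$$S\tilde\nu=\nu+O\Big(\nu\,\frac{1+y_3}\alpha\Big),\qquad S(f\tilde\nu)=\nu F+O\Big(\nu f(v)\Big(\eta+\frac{y_3}\alpha\Big)\Big).$$

*Proof.* All terms vanish if $k_1k_2=0$, so assume otherwise. Put $\Phi(w)=1/(|w|\,d\cdot w)$. From (2), $\alpha a_3=d_0(y_0+y_3)+d_1y_1+d_2y_2$. Therefore

$$\Phi(v)=\frac1{\alpha^2a_3}\Big(1+O\Big(\frac{1+y_3}\alpha\Big)\Big).\tag{16}$$

The variable $W_i$ is a sum of $k_i$ independent, identically distributed terms. Size-biasing one of them gives

$$S\tilde\nu=\lambda y_1y_2\,\mathbb E\Phi(W^*),\qquad W^*=(v_0,W_1^*,W_2^*).$$

Here $W_i^*$ is a copy of $W_i$ with $k_i-1$ in place of $k_i$, plus an independent $a_i\Gamma_2$. By (5), and since some coordinate of $v$ is $\gtrsim\alpha$,

$$\|\mathbb EW^*-v\|\lesssim1,\qquad\mathbb E\|W^*-v\|^4\lesssim\alpha^2,\qquad\mathbb E|W^*|^{-8}\lesssim\alpha^{-8}.$$

Expand $\Phi$ to first order at $v$. Its gradient there is $O(\alpha^{-3})$, and the remainder is $O\big(\|W^*-v\|^2(\alpha^{-4}+|W^*|^{-4})\big)$. The Cauchy–Schwarz inequality gives $\mathbb E\Phi(W^*)=\Phi(v)+O(\alpha^{-3})$. With (16), this proves the first claim.

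If $y_1\wedge y_2\le1$, then $\eta\ge1/2$. The second claim then holds because $S(f\tilde\nu)$ and $\nu F$ are both $O(\nu f(v))$, by Lemma 6(a). Otherwise (16) gives $\tilde\nu(v)=\nu(1+O(\eta+y_3/\alpha))$, and the claim follows by applying Lemma 6(b) to $f\tilde\nu$ and to $f$. ∎

Now set

$$z=\frac{v_1v_2}\alpha,\qquad R_2=qf(v)\Big(\frac1\alpha+r(z\wedge1)^\theta\Big)e^{-\kappa y_3}.$$

Since $1\le v_i\lesssim\alpha$,

$$\nu\asymp rqz,\qquad\hat v_2\lesssim z\wedge1,\qquad\nu\eta\asymp rq\,\frac{v_1+v_2}\alpha\lesssim rq(z\wedge1).\tag{17}$$

Apply Proposition 7 to $H=1-T+TSf$. By Lemma 4(b), the main terms add up to

$$T\big[(\nu-S\tilde\nu)+(S(f\tilde\nu)-\nu F)\big].$$

Lemma 8 and (17) now show that $H$ is almost harmonic:

$$|\mathcal LH|\lesssim R_1+R_2.\tag{18}$$

## 5. Proof of Theorem 1

Let $X_t$ be the chain with generator $\mathcal L$. Let $\vartheta$ be the first time at which it is absorbed or has $x_3>1/2$. This time has finite mean. We bound the integrals of $R_1$ and $R_2$ up to $\vartheta$.

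**Lemma 9.** For every state $k$,

$$h(k)\ge1-e^{-\kappa y_3},\qquad \mathbb E_k\int_0^\vartheta R_1(X_t)\,dt\lesssim\varepsilon h(k).$$

*Proof.* We may assume $r\le(1-c_2)/2$. The rates $Q^+$ and $Q^-$ at which $k_3$ increases and decreases then satisfy

$$Q^+\ge\frac{k_3(1-x_3)}{2s}\Big(1+\frac{s(1-c_2)}2\Big)+\frac{\lambda x_1x_2}s,\qquad Q^-\le\frac{k_3(1-x_3)}{2s}.$$

Our choice of $\kappa$ gives $e^{\kappa s}\le1+s(1-c_2)/4$. So at every state,

$$\mathcal L(1-e^{-\kappa y_3})=e^{-\kappa y_3}(1-e^{-\kappa s})(Q^+-e^{\kappa s}Q^-)\gtrsim\big(y_3(1-x_3)+\nu\big)e^{-\kappa y_3}.$$

The expected value of $1-e^{-\kappa y_3}$ at absorption is at most $h(k)$. Dynkin's formula gives both claims. ∎

**Lemma 10.** For small $\varepsilon$, there is a function $V\ge0$ on the state space such that, on $\{x_3\le1/2\}$,

$$V\lesssim\varepsilon\ell H,\qquad\mathcal LV\le-cR_2+CR_1 .$$

*Proof.* Define the following functions of $w$, all homogeneous of degree 0:

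$$\tau=\log\frac1{\hat w_2},\qquad Z=(1+\alpha\hat w_1)\hat w_2,\qquad\chi=\frac\tau\alpha+r\log\frac{\varepsilon^{-1}+Z^\theta}{1+Z^\theta}.$$

Then $0\le\chi\le\tau/\alpha+\varepsilon\ell$. Take $\varphi=f\chi$ and $V=TS\varphi$.

**The class of $\varphi$.** As a function of $\log Z$, the last logarithm in $\chi$ has bounded derivatives of orders 1 to 4. Also

$$\log Z=\log(|w|+\alpha w_1)+\log w_2-2\log|w|.$$

It follows that

$$w^{[\mu]}|\partial^\mu\chi|\lesssim\varepsilon\quad(1\le|\mu|\le4),\qquad|\partial_1\chi|+w_1|\partial_1^2\chi|\lesssim\frac{1/\alpha+\lambda}{|w|}.$$

Moreover $\tau(w)\le\tau(w^+)+\log(1+1/w_2)$, and $\beta>\gamma$. By Lemma 4 and the product rule, $\varphi$ has class $(M,M_*)$ with

$$M=f\,(\varepsilon\ell+\tau/\alpha),\qquad M_*=M(1+\lambda\hat w_2^\theta)+\lambda f\hat w_2 .$$

Since $1/\alpha\le\varepsilon$, we have $\tau(v)/\alpha\le\alpha^{-1}\log(\alpha+3)\lesssim\varepsilon\ell$. Thus $M(v)\lesssim\varepsilon\ell f(v)$. Lemma 6(a) and (12) give $V\lesssim\varepsilon\ell\,TF\le\varepsilon\ell H$.

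**The error term.** By (17), the error in Proposition 7 is

$$O\big(\varepsilon\ell(R_1+R_2)+r\,qf(v)\,\hat v_2\,e^{-\kappa y_3}\big).$$

Fix $\delta\in(0,1)$. If $\hat v_2\le\delta$, the last term is $O(\delta^\gamma R_2)$. If $\hat v_2>\delta$, Lemma 4(a) gives $qf(v)\lesssim\delta^{-2}\nu$, so the last term is $O(\delta^{-2}R_1)$. Dropping the nonpositive term $-T\nu S\varphi$, we obtain

$$\mathcal LV\le TS\mathcal D\varphi+C(\varepsilon\ell+\delta^\gamma)R_2+C\delta^{-2}R_1.\tag{19}$$

**The main term.** We have $\mathcal D\log\hat w_i=c_i-c_1\hat w_1-c_2\hat w_2$. Hence

$$\mathcal D\log\hat w_2\ge(c_2-c_1)(1-\hat w_2),\qquad\mathcal D\log\hat w_1\ge-(c_2-c_1)\hat w_2 .$$

So for $\hat w_2\le1/4$, both $-\mathcal D\tau$ and $\mathcal D\log Z$ are at least $(c_2-c_1)/2$. The derivative of the last logarithm in $\chi$ with respect to $\log Z$ is

$$-\frac{\theta(1-\varepsilon)Z^\theta}{(1+Z^\theta)(1+\varepsilon Z^\theta)}.$$

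Therefore, for $\hat w_2\le1/4$,

$$\mathcal D\chi\le-c\,\omega,\qquad\text{where}\quad\omega=\frac1\alpha+\frac{r(Z\wedge1)^\theta}{1+\varepsilon Z}\le\varepsilon .$$

For $\hat w_2>1/4$ we have $|\mathcal D\chi|\lesssim\varepsilon$ and $f\lesssim\tilde\nu$. Since $\chi\mathcal Df\le0$, it follows that

$$\mathcal D\varphi\le-cf\omega+C\varepsilon\tilde\nu\qquad\text{everywhere.}$$

The function $f\omega$ changes by a bounded factor when each $w_i$ does. So (6) gives $S(f\omega)\gtrsim qf(v)\omega(v)$. By Lemma 8, $S\tilde\nu\lesssim\nu$. Hence

$$TS\mathcal D\varphi\le-c\,Tqf(v)\omega(v)+CR_1.\tag{20}$$

To compare this with $R_2$, note that $Z(v)\asymp z$, that $1\le(1+\varepsilon z)^{-1}+\varepsilon z$, and that $rqz\asymp\nu$. These facts give

$$R_2\lesssim qf(v)\omega(v)e^{-\kappa y_3}+R_1.$$

Since $1-T\le2y_3$, we also have $e^{-\kappa y_3}\le T+2y_3e^{-\kappa y_3}$. Therefore

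$$R_2\lesssim Tqf(v)\omega(v)+R_1.\tag{21}$$

Combine (19), (20) and (21), choosing first $\delta$ and then $\varepsilon_0$ small. ∎

**Completion of the proof of Theorem 1.** At an absorbing state of type 0, 1 or 2, we have $h=H=0$. At a state with $x_3>1/2$, both $h$ and $H$ lie in $[1-e^{-\kappa\alpha/2},1]$, by Lemma 9 and $H\ge1-T$. In both cases $|h-H|\lesssim\varepsilon h$.

For any other state $k$, we have $\mathbb E_kh(X_\vartheta)=h(k)$. Hence

$$|\mathbb E_kH(X_\vartheta)-h(k)|\lesssim\varepsilon h(k).$$

Dynkin's formula for $V$, with Lemmas 9 and 10, gives

$$\mathbb E_k\int_0^\vartheta R_2(X_t)\,dt\lesssim V(k)+\mathbb E_k\int_0^\vartheta R_1(X_t)\,dt\lesssim\varepsilon\ell H(k)+\varepsilon h(k).$$

Dynkin's formula for $H$, with (18), then gives

$$|\mathbb E_kH(X_\vartheta)-H(k)|\lesssim\varepsilon\ell H(k)+\varepsilon h(k).$$

So $|h-H|\lesssim\varepsilon\ell H+\varepsilon h$ at every state. Substitute $h\le H+|h-H|$ and take $\varepsilon_0$ small. ∎

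## 6. Proofs of the corollaries

### Proof of Corollary 2

Put $\Theta(w)=w_1w_0^{\gamma-1}w_2^{-\gamma}$. Taking $(w_2/w_0)e^{c_2t}$ as the new variable shows that $J(\Theta(w))$ is the integral defining $I(w)$, extended over all of $\mathbb R$.

Suppose $\hat w_2\le1/4$. Then $\hat w_0\ge1/2$ or $\hat w_1\ge1/4$. In either case the integral over $t<0$ is $O(\hat w_1\hat w_2)$. Since $I\gtrsim\hat w_1$ by Lemma 4(a),

$$J(\Theta(w))=I(w)\big(1+O(\hat w_2)\big).\tag{22}$$

Differentiating under the integral gives $|bJ'(b)|\lesssim J(b)$. We next compute the two limits of $J$. Both are uniform in $s\in[0,1]$, by dominated convergence and compactness.

As $b\to0$, a standard Mellin integral gives

$$\frac{J(b)}b\to\frac1{c_2}\int_0^\infty\frac{t^\gamma\,dt}{(1+t)(d_0+d_2t)}=\frac\pi{c_2\sin\pi\gamma}\,\frac{1-(d_0/d_2)^\gamma}{d_2-d_0}=J_0 .$$

For $b\to\infty$, take $w_1=w_2=1$ and let $w_0\downarrow0$ in the integral over $\mathbb R$. This gives

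$$J(b)\uparrow\frac1{c_2-c_1}\int_0^1\frac{du}{d_1(1-u)+d_2u}=J_\infty .$$

Write $W=(v_0,W_1,W_2)$ and condition on $W_1W_2>0$. When $k_i=1$, we have $\mathbb P(W_i>0)=p_i$, and the conditional law of $W_i$ is that of $a_i\xi$. In all four cases $\hat W_2\to0$ in probability. Also $W_i/y_i\to1$ in probability whenever $y_i\to\infty$.

By (22) and the properties of $J$, we have $I(W)/I'\to1$ in probability, where $I'$ is given by the following table.

| Case | $I'$ |
|---|---|
| (a) | $J_\infty$ |
| (b) | $J(bW_2^{-\gamma})$ |
| (c) | $J_0\alpha^{\gamma-1}W_1W_2^{-\gamma}$, where $y_1$ may replace $W_1$ if $y_1\to\infty$ |
| (d) | $J_0\alpha^{\gamma-1}W_1y_2^{-\gamma}$ |

Put $f'=1-e^{-\lambda I'}$. By concavity, $f(W)/f'$ lies between 1 and $I(W)/I'$. So it tends to 1 in probability, however $\lambda$ varies.

In each case, Lemma 4(a) gives

$$f'\lesssim f(v)(1+W_1/v_1)(1+1/W_2)^\gamma .$$

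By this bound, the class of $f$, and (5), both $f'/f(v)$ and $f(W)/f(v)$ are conditionally bounded in $L^t$ for some $t>1$. Their conditional means therefore differ by $o(1)$. By (12), the conditional mean of $f(W)/f(v)$ is bounded below. Hence

$$H\sim\mathbb E[f';\,W_1W_2>0].$$

Theorem 1 now gives all four statements. In (d) we also use $\mathbb E[1-e^{-t\xi}]=t/(1+t)$. ∎

### Proof of Corollary 3

Fix $\alpha$ and $\lambda$ with $(1+\lambda)/\alpha$ small, and let $n\to\infty$ with $s=\alpha/n$. On polynomials in $x$, the generators $\alpha\mathcal L$ converge uniformly to the diffusion generator. That operator generates a Feller semigroup for which the polynomials are a core [10, Theorem 8.2.8]. So if $k^{(n)}/n\to x$, the frequency processes converge weakly to the diffusion $x(\cdot)$ started at $x$.

Poisson approximation of the binomial, with the bounds (5), shows that $H(k^{(n)})\to H^{\rm WF}(x)$ whenever $k^{(n)}/n\to x$. The limit $H^{\rm WF}$ is continuous.

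Since $h$ is harmonic, Theorem 1 gives $|\mathbb E_kH(X_t)-H(k)|\lesssim\varepsilon\ell H(k)$ for every $t$. Passing to the limit,

$$\big|\mathbb E_xH^{\rm WF}(x(t))-H^{\rm WF}(x)\big|\lesssim\varepsilon\ell\,H^{\rm WF}(x).\tag{23}$$

Let $P$ be either allele frequency, $x_1+x_3$ or $x_2+x_3$. Its quadratic variation is $P(1-P)\,dt$, and its drift has modulus at most $\alpha P(1-P)$. So $e^{4\alpha P}$ is a bounded submartingale with drift at least $4\alpha^2P(1-P)$. It follows that $P$ converges almost surely to 0 or 1, and hence that $x(t)$ converges to a vertex.

The function $H^{\rm WF}$ equals $1-e^{-2\alpha}$ at the vertex of type 3 and vanishes at the other vertices. Letting $t\to\infty$ in (23) proves the first assertion.

If $y_2\to0$, then $\mathbb P(W_2>0)\sim y_2/a_2$ and $\mathbb P(K_2=1\mid W_2>0)\to1$. The bounds (5), (6) and (12) hold for Poisson $K_i$ with the same proofs. So the proof of Corollary 2 applies and gives the second assertion. ∎
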